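\documentclass[12pt,oneside,leqno]{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\subsection}{\refstepcounter{subsection}%
\par\bigskip\noindent\textbf{\upshape\thesubsection. }}
\renewcommand{\subsubsection}{\refstepcounter{subsubsection}%
\par\medskip\noindent\textbf{\upshape\thesubsubsection. }}
\numberwithin{equation}{section}
\newcommand{\Wo}{\mathring W}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fK}{\mathfrak K}
\newcommand{\e}{\mathsf e}
\newcommand{\Gr}{\operatorname{Gr}}

\title[Eigenvalue asymptotics for a discrete self-similar weight]{The coefficients and the second term of the eigenvalue asymptotics for a problem of higher even order with a discrete self-similar weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We consider the Dirichlet problem for the equation $(-1)^ny^{(2n)}=\lambda\rho y$, where $n>1$ and $\rho$ is the derivative of a self-similar function $P\in L_2[0,1]$ of zero spectral order. With no further assumption on $P$, the eigenvalues form finitely many series that approach geometric progressions at an exponential rate. In each series we either find the second term or show that the remainder is superexponentially small. The latter does occur, but never for monotone $P$. We find the product of the leading coefficients in closed form and deduce that each of them is computable. This answers a question of Vladimirov and Sheipak.
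\end{abstract}
\maketitle

\section{Introduction}
\subsection
This paper is about the large eigenvalues of the problem
\begin{gather}\label{eq:1}
(-1)^n y^{(2n)}-\lambda\rho y=0,\\ \label{eq:2}
y^{(j)}(0)=y^{(j)}(1)=0,\qquad 0\leqslant j<n.
\end{gather}
Here $n>1$ and $\rho=P'$, where $P\in L_2[0,1]$ is a self-similar function of zero spectral order with horizontal and vertical scaling factors $a$ and $d$. Put $q=a^{2n-1}d$. Vladimirov and Sheipak \cite{VS2} assumed that $P$ jumps at every interior point of its defining partition, and arranged the eigenvalues in series
\begin{equation}\label{eq:old}
\lambda_{l,k}=\tau_l\,q^{-k}\,(1+o(1)),\qquad k\to\infty.
\end{equation}
Their proof gives neither a rate of convergence nor a description of the numbers $\tau_l$. They left open whether these numbers can be computed to any prescribed accuracy \cite[\S\,5]{VS2}. For $n=1$, treated earlier in \cite{VS1} and for a wider class of weights in \cite{TS}, this difficulty does not arise. For positive weights and general operators of order $2n$, Nazarov and Sheipak \cite{NS} found the leading term of the counting function; see also the survey \cite{NP}.

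We prove the following for all weights of the class.
\begin{enumerate}
\item Formula \eqref{eq:old} holds with $O(a^k)$ in place of $o(1)$, and this is best possible for the class. The $\tau_l$ are eigenvalues of a dilation invariant problem on the line or the half-line.
\item In each series the remainder is either $(c+o(1))\,\theta^k$ with $c>0$ and $\theta$ from an explicit finite list, or $O(e^{-\gamma k^2})$. Both cases occur. For monotone $P$ the first case always holds, with the largest $\theta$ in the list, and the $\tau_l$ are distinct.
\item The product of the $\tau_l$ is an explicit algebraic function of the parameters of $P$. Each $\tau_l$ is computable.
\item The same $\tau_l$ serve for operators with lower order terms, and for other boundary conditions at those ends where the atoms of $\rho$ do not accumulate.
\end{enumerate}

\subsection
Several of our tools are borrowed. Comparing the problem with its own contracted copy is the idea of \cite{VS1,VS2}. Splines vanishing at all their knots, and their relation to oscillation matrices, go back to Birkhoff, de Boor and Micchelli \cite{BB,dB,Mi}. The argument in \ref{pt:gal} follows the analysis of mixed Galerkin methods \cite{BO}. The cyclic count of sign changes in \ref{st:sign} comes from the oscillation theory of two-term equations \cite{El}. Statement \ref{st:rate} is of Poincar\'e--Perron type. Bergweiler \cite{Be} uses such statements to obtain results related to \eqref{eq:old} for zeros of solutions of scalar $q$-difference equations.

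\subsection
Section \ref{par:2} describes the weight and the constants that enter the results. Section \ref{par:3} contains the operator model and the auxiliary statements. The main results are stated and proved in Section \ref{par:4}. Section \ref{par:5} gives examples and a comparison with the numerical data of \cite{VS2}. Function spaces are real, and are complexified when $\lambda$ is not real. The letters $C$ and $\gamma$ denote various positive constants.

\section{Self-similar weights of zero spectral order and their null splines}\label{par:2}
\subsection
Fix $N>1$, points $0=\alpha_0<\dots<\alpha_N=1$, real numbers $\beta_1,\dots,\beta_N$, an index $m\in[1,N]$ and a real $d\ne0$. Put $a=\alpha_m-\alpha_{m-1}$ and assume $ad^2<1$. The function $P\in L_2[0,1]$ is the unique solution of
\begin{equation}\label{eq:P}
P|_{(\alpha_{i-1},\alpha_i)}=\beta_i\quad(i\ne m),\qquad
P(\alpha_{m-1}+ax)=\beta_m+dP(x).
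\end{equation}
Let $Z_+$ and $Z_-$ be the numbers of positive and of negative jumps of $P$ at $\alpha_1,\dots,\alpha_{N-1}$, and let $Z=Z_++Z_-$. The function $P$ has zero spectral order exactly when $Z>0$, and we assume nothing else. The hypothesis of \cite{VS2} is $Z=N-1$.

Move the origin to the fixed point of the map $x\mapsto\alpha_{m-1}+ax$. Let $I$ be the interval $(0,1)$ in the new coordinate, and put $I_k=a^{-k}I$, $\Omega=\bigcup_kI_k$. If $1<m<N$, then $\Omega=\mathbb R$; this is the \emph{interior case}. In the remaining \emph{endpoint case} we may assume, after a reflection, that $\Omega=(0,\infty)$. The components of $\Omega\setminus\{0\}$ are called \emph{sides}.

Let $\zeta_1,\dots,\zeta_Z$ be the nonzero jumps counted above, and $x_1,\dots,x_Z\in I\setminus aI$ their positions. Extend $P$ to $\Omega$ by the rule $P(ax)=\beta_m+dP(x)$. Away from the origin, $P$ is a step function with jumps
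\[
w_x=d^j\zeta_i\quad\text{at the points}\quad x=a^jx_i,\qquad j\in\mathbb Z.
\]
We call such a point an \emph{atom of level $j$} and write $X$ for the set of atoms. The atoms in $I$ are those of levels $j\geqslant0$. A side is \emph{loaded} if it contains atoms, and \emph{empty} otherwise. When $Z=N-1$, no side is empty.

For $f\in\Wo_2^1(I_k)$ put $\rho(f)=-\int Pf'\,dx$. Then
\begin{equation}\label{eq:series}
\rho(f)=\sum_{x\in X}w_xf(x)\qquad\text{if } f(0)=0.
\end{equation}
This is clear when $f$ vanishes near the origin. It extends by continuity, since $|f(x)|\leqslant|x|^{1/2}\|f'\|_{L_2}$ and $a^{1/2}|d|<1$. We write
\[
\langle y,z\rangle=\int y^{(n)}z^{(n)}\,dx,\qquad \|y\|^2=\langle y,y\rangle,\qquad
(Ty)(x)=a^{n-1/2}y(x/a).
\]
Self-similarity gives
\begin{equation}\label{eq:scale}
\|Ty\|=\|y\|,\qquad \rho\bigl((Ty)^2\bigr)=q\,\rho(y^2),\qquad 0<|q|<1.
\end{equation}

Fix a smooth function $\chi$ on $\overline\Omega$ that equals $1$ near the convex hull of $\overline{aI}\cup(X\cap I)$ and vanishes near $\Omega\setminus I$. Put $\chi_k(x)=\chi(a^kx)$. Fix also smooth functions $\varphi_x$, $x\in X$, supported in pairwise disjoint segments, such that $\varphi_x(x)=1$, $\varphi_{ax}(at)=\varphi_x(t)$ and $\operatorname{supp}\varphi_{x_i}\subset I$.

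\subsection\label{pt:spl}
Consider a loaded side with $p$ atoms of level $0$, reflected if necessary so that it is $(0,\infty)$. Number its atoms $t_i$, $i\in\mathbb Z$, in increasing order, with $t_0$ the first atom of level $0$. Thus $t_{i+p}=t_i/a$. Put $\ell_i=t_{i+1}-t_i$.

By a \emph{spline} we mean a function $y\in C^{2n-2}$ that is a polynomial of degree less than $2n$ between neighbouring atoms. Its \emph{pieces} are the polynomials
\[
Y_i(s)=\ell_i^{1/2-n}\,y(t_i+\ell_is),\qquad 0\leqslant s\leqslant1.
\]
The operator $T$ replaces $Y_i$ by $Y_{i+p}$. Let $v_i$ be the vector of the coefficients of $s,\dots,s^{2n-2}$ in $Y_i$. Introduce the matrices
\[
U=\left[\binom{2n-1}{i}-\binom ji\right]_{i,j=1}^{2n-2},\qquad
D(h)=\operatorname{diag}\bigl(h^{j+1/2-n}\bigr)_{j=1}^{2n-2},
\]
and $J=\operatorname{diag}((-1)^j)_{j=1}^{2n-2}$. If a polynomial of degree less than $2n$ vanishes at $0$ and $1$, then $-U$ takes its Taylor coefficients of orders $1,\dots,2n-2$ at $0$ to those at $1$. The reflection $s\mapsto1-s$ shows that $U^{-1}=JUJ$.

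A \emph{null spline} is a spline that vanishes at all atoms. It is determined by $v_0$, which is arbitrary, through $v_{i+1}=-D(\ell_{i+1}/\ell_i)Uv_i$. Let $\e$ be the function equal to $(-1)^p$ on a side with $p$ atoms of level $0$. In the coordinates $v_0$, the operator $\e T$ acts on null splines as the matrix
\[
M=D(\ell_p/\ell_{p-1})\,U\cdots D(\ell_2/\ell_1)\,U\,D(\ell_1/\ell_0)\,U.
\]

We use the following theorem of Gantmacher and Krein \cite[Ch.~II]{GK}. Suppose that an invertible matrix has positive entries and is totally nonnegative, that is, has no negative minors. Then some power of it has only positive minors, its eigenvalues are positive and simple, and the eigenvector of the $j$-th largest eigenvalue has exactly $j-1$ sign changes. Zero entries are always discarded when sign changes are counted.

\subsubsection\label{st:M}
{\itshape The eigenvalues of $M$ are positive and simple. Exactly $n-1$ of them exceed $1$, and the others satisfy
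\[
\sqrt a>\sigma_1>\dots>\sigma_{n-1}>0.
\]
The eigenvector of $\sigma_j$ has $n+j-2$ sign changes. As $k\to\infty$, all minors of order $n-1$ of $M^k$ and of $(JM^{-1}J)^k$ are $\asymp(\sigma_1\cdots\sigma_{n-1})^{-k}$.}

\begin{proof}
The minor of $U$ with row set $A$ and column set $B$ equals the minor of the Pascal matrix $\bigl[\binom ji\bigr]$ with rows $\{0\}\cup A$ and columns $B\cup\{2n-1\}$. To see this, subtract the last column from the others. The Pascal matrix is totally nonnegative, hence so is $U$, and $\det U=1=\det D(h)$. The quoted theorem therefore applies to $M$ and $JM^{-1}J$, and $\det M=1$.

Let $\varepsilon\in\{0,1\}$. For a null spline $u$, integration by parts gives
\begin{gather*}
\int_{t_i}^{t_j}x^\varepsilon(u^{(n)})^2\,dx=H_u(t_j)-H_u(t_i),\\
H_u=\sum_{s=1}^{n-1}(-1)^{n-1-s}(x^\varepsilon u)^{(s)}u^{(2n-1-s)}
-\frac{\varepsilon n}2\,(u^{(n-1)})^2.
\end{gather*}
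Moreover $H_u(t/a)=a^{-\varepsilon}H_{Tu}(t)$. If $u\ne0$, the integral is positive when $j-i\geqslant n$. It follows that $a^{\varepsilon/2}$ is not an eigenvalue of $M$. Letting $j\to\infty$, we see that the quadratic form $u\mapsto H_u(t_0)$ is negative definite on the span of the eigenvectors with eigenvalues below $a^{\varepsilon/2}$. Letting $i\to-\infty$, we see that it is positive definite on the span of the other eigenvectors. The form vanishes on the $(n-1)$-dimensional subspace $u'(t_0)=\dots=u^{(n-1)}(t_0)=0$. So both spans have dimension at most $n-1$, and hence exactly $n-1$. The two values of $\varepsilon$ give the location of the eigenvalues. The last assertion is Perron's theorem for the compound matrices of order $n-1$.
\end{proof}

\subsection
We call $\sigma_1,\dots,\sigma_{n-1}$ the \emph{multipliers} of the loaded side, and the corresponding null splines its \emph{modes}. The multipliers of an empty side are $\sigma_j=a^{j-1/2}$, $1\leqslant j\leqslant n$, and its modes are the multiples of $x^{n-j}$. In both cases a mode satisfies $\e Tu=\sigma_ju$. The multipliers depend on the positions of the atoms, but not on their masses.

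For each side put $\Sigma_\pm=\sigma_1\cdots\sigma_{n-1}$, where the subscript indicates the side. Let $h_i$ be the distance from $x_i$ to the next atom towards the origin. Define
\begin{equation}\label{eq:kappa}
\varkappa=\prod_{i=1}^Z\frac{(2n-1)!}{h_i^{2n-1}}\times
\begin{cases}
a^{-(n-1)^2/2}\,\Sigma_+&\text{in the endpoint case,}\\
a^{2n-1}\,\Sigma_+\Sigma_-&\text{in the interior case.}
\end{cases}
\end{equation}
Finally, put $\nu=1$ if $1<m<N$, $d>1$ and $Z_+Z_-=0$. Otherwise put $\nu=0$.

\section{The operator model and auxiliary statements}\label{par:3}
\subsection\label{pt:enum}
Let $\fH_k=\Wo_2^n(I_k)$, and let $\fH=\fH_0$ carry the scalar product $\langle\cdot,\cdot\rangle$. Define a compact self-adjoint operator $F$ in $\fH$ by $\langle Fy,z\rangle=\rho(yz)$. As in \cite{VS2}, the spectrum of \eqref{eq:1}, \eqref{eq:2} is that of the pencil $1-\lambda F$. By \eqref{eq:scale}, the eigenvalues of the same problem on $I_k$ are obtained by multiplying by $q^k$.

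By \eqref{eq:series} and by testing with $\varphi_x$, the space $\ker F$ consists of the functions $y\in\fH$ that vanish on $X$. Such functions satisfy $y(0)=\dots=y^{(n-1)}(0)=0$. For $x\in I$ let $g_x\in\fH$ be defined by $\langle y,g_x\rangle=y(x)$.

The functions $\varphi_x$ show that if some $w_x$ has a given sign, then infinitely many eigenvalues have that sign. List the eigenvalues of each sign by increasing modulus, with multiplicity. Deal them out in this order to the \emph{generations} $k=0,1,\dots$, giving generation $k$ as many eigenvalues of each sign as there are numbers of that sign among $d^k\zeta_1,\dots,d^k\zeta_Z$. For
\[
l\in\Lambda=\{1,\dots,Z_+\}\cup\{-1,\dots,-Z_-\}
\]
let $\lambda_{l,k}$ be the $|l|$-th of those eigenvalues of generation $k$ that have the sign of $ld^k$. If $d>0$, these are the numbers $\lambda_{\pm(|l|+kZ_\pm)}$ of \cite{VS2}. If $d<0$, the series of \cite{VS2} are obtained by separating even and odd $k$.

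\subsubsection\label{st:enum}
{\itshape Exactly $\nu$ eigenvalues belong to no generation. The operator $F$ is of trace class, and for some $C$ and all $k\geqslant0$ at most $kZ+2n$ eigenvalues satisfy $|\lambda|<C^{-1}|q|^{-k}$.}

\begin{proof}
An eigenvalue can be left over only if $d>0$ and all $\zeta_i$ have one sign, say positive. By \eqref{eq:series} we then have $\rho(y^2)\geqslant0$ whenever $y(0)=0$. So there is at most one negative eigenvalue, and none in the endpoint case. In the interior case \eqref{eq:P} gives $\sum\zeta_i=(1-d)(\beta_N-\beta_1)$, so $d\ne1$. If $d<1$, then $P$ is continuous at the origin and nondecreasing. If $d>1$, then $\rho(\chi^2)=\beta_N-\beta_1<0$. This proves the first assertion.

Let $R$ be the orthogonal projection onto the functions with $y(0)=\dots=y^{(n-1)}(0)=0$. The rank of $F-RFR$ is at most $2n$. By \eqref{eq:series},
\[
RFR=\sum_{x\in X\cap I}w_x\langle\cdot,Rg_x\rangle Rg_x,\qquad \|Rg_x\|^2\leqslant|x|^{2n-1}.
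\]
Hence $F$ lies within $C|q|^k$ of an operator of rank at most $kZ+2n$.
\end{proof}

\subsubsection\label{st:mono}
{\itshape Let $C_0=\max_i\|\varphi_{x_i}\|^2/|\zeta_i|$. For each $l\in\Lambda$ the sequence
\[
b_{l,k}=|q^k\lambda_{l,k}|+\frac{C_0|q|^{k+1}}{1-|q|}
\]
is nonincreasing.}

\begin{proof}
Replacing $\rho$ by $-\rho$ if necessary, assume $\lambda_{l,k+1}>0$. Let $\mu=\lambda_{l,k}/q$ be the $j$-th positive eigenvalue of the problem on $aI$. By the definition of the generations, $\lambda_{l,k+1}$ is the $(j+Z_+)$-th positive eigenvalue of the problem on $I$.

We have $\|y\|^2\leqslant\mu\rho(y^2)$ on a $j$-dimensional subspace of $\fH_{-1}$. We also have $\|\varphi\|^2\leqslant C_0\rho(\varphi^2)$ on the span of the $\varphi_{x_i}$ with $\zeta_i>0$. Since $x_i\notin aI$, the sum of these subspaces is direct and $\rho(y\varphi)=0$. The Cauchy inequality gives $\|y+\varphi\|^2\leqslant(\mu+C_0)\,\rho((y+\varphi)^2)$. By the minimax principle $\lambda_{l,k+1}\leqslant\mu+C_0$, which is the assertion.
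\end{proof}

\subsection
The next two statements lead to the product formula. We write $\Gr$ for a Gram determinant, and $\mathcal G_k$ for the Gram determinant of the vectors $g_x$, where $x$ runs over the atoms of levels $0,\dots,k-1$.

\subsubsection\label{st:gram}
{\itshape As $k\to\infty$, we have $\mathcal G_k\asymp a^{(2n-1)Zk(k-1)/2}\,\varkappa^{-k}$.}

\begin{proof}
Let $s_1<\dots<s_L$, $L=kZ$, be these atoms. Let $s_0$ and $s_{L+1}$ be the ends of $I$, and put $r_i=s_{i+1}-s_i$. For
\[
y=\sum_{j=n}^{2n-2}b_j(x-s_0)^j+\sum_{i=0}^Lc_i\frac{(x-s_i)_+^{2n-1}}{(2n-1)!}
\]
consider the linear map that takes $(b,c)$ to the numbers $y(s_1),\dots,y(s_{L+1})$ and $y^{(j)}(s_{L+1})/j!$, $1\leqslant j<n$. We compute its determinant by block elimination in two ways.

The block that takes $(b,c_0)$ to the $n$ data at $s_{L+1}$ is invertible and independent of $k$. When these data vanish, $y=(-1)^n\sum_{i\geqslant1}c_ig_{s_i}$. So the modulus of the determinant is a constant multiple of $\mathcal G_k$.

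The block that takes $c$ to $y(s_1),\dots,y(s_{L+1})$ is triangular. When these values vanish, the Taylor coefficients of orders $1,\dots,2n-2$ are carried across a gap of length $r$ by $-U_r$, where $U_r=D(r)^{-1}UD(r)$. Therefore
\begin{equation}\label{eq:corner}
\mathcal G_k=\mathrm{const}\cdot\prod_{i=0}^L\frac{r_i^{2n-1}}{(2n-1)!}\cdot[U_{r_L}\cdots U_{r_0}],
\end{equation}
where $[\,\cdot\,]$ is the minor with rows $1,\dots,n-1$ and columns $n,\dots,2n-2$.

We may assume that the positive side is loaded. Let $A$ denote various invertible totally nonnegative matrices independent of $k$, and let $M_\pm$ be the matrix $M$ of a side. The gaps to the right of the smallest positive $s_i$ contribute $AM_+^{k-1}AD(a^k)$ to the matrix product. A loaded negative side contributes $D(a^{-k})A(JM_-^{-1}J)^{k-1}A$, because $U_r=JU_r^{-1}J$. One gap remains, the one whose closure contains the origin. Its length $r$ is a constant multiple of $a^k$, unless the negative side is empty, in which case $r$ has a positive limit. By \ref{st:M} and the Cauchy--Binet formula, the matrix product and its minor are as follows:
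\[
\begin{array}{lll}
\text{endpoint case:}&AM_+^{k-1}AD(a^k),&\asymp\Sigma_+^{-k}a^{k(n-1)^2/2};\\[2pt]
\text{two loaded sides:}&AM_+^{k-1}A(JM_-^{-1}J)^{k-1}A,&\asymp\Sigma_+^{-k}\Sigma_-^{-k};\\[2pt]
\text{an empty side:}&AM_+^{k-1}AD(a^k)U_r,&\asymp\Sigma_+^{-k}a^{-k(n-1)^2/2}.
\end{array}
\]
In the last line we used $[U]=\det\bigl[\binom{n+j}i\bigr]_{i,j=0}^{n-1}=1$. Note that $\Sigma_-=a^{(n-1)^2/2}$ for an empty side.

Finally, $\prod r_i\asymp\prod_{j<k}\prod_i(a^jh_i)$ in the endpoint case. In the interior case the right side acquires a factor $a^{-k}$. Substitution in \eqref{eq:corner} completes the proof.
\end{proof}

\subsubsection\label{st:det}
{\itshape Let $\Delta(\lambda)=\det(1-\lambda F)$. As $\lambda\to\infty$ along the imaginary axis,
\[
(-\lambda)^Z\zeta_1\cdots\zeta_Z\;\Delta(q\lambda)/\Delta(\lambda)\to\varkappa.
\]}

\begin{proof}
Put $f_i=g_{x_i}$ for $i\leqslant Z$. Let $f_{Z+1},\dots,f_s$ represent those of the functionals $y^{(j)}(t)$, with $j<n$ and $t\in I\cap\partial(aI)$, that are not yet listed. The orthogonal complement $\mathfrak M$ of all the $f_i$ is the orthogonal sum of $\fH_{-1}$ and a subspace of $\ker F$. By \eqref{eq:scale}, the compression of $1-\lambda F$ to $\mathfrak M$ has determinant $\Delta(q\lambda)$. With $R_\lambda=(1-\lambda F)^{-1}$, Jacobi's identity for complementary minors gives
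\[
\Delta(q\lambda)/\Delta(\lambda)=\det[\langle R_\lambda f_i,f_j\rangle]\big/\Gr(f_1,\dots,f_s).
\]
The operators $R_\lambda$ converge strongly to the orthogonal projection $\Pi$ onto $\ker F$. For $i\leqslant Z$ we have $F\varphi_{x_i}=\zeta_if_i$. Hence $\Pi f_i=0$ and
\[
-\lambda\zeta_iR_\lambda f_i=(1-R_\lambda)\varphi_{x_i}\to(1-\Pi)\varphi_{x_i}.
\]
For $j\leqslant Z$, the scalar product of this limit with $f_j$ is $\delta_{ij}$. So the required limit exists and equals $\Gr(\Pi f_{Z+1},\dots,\Pi f_s)/\Gr(f_1,\dots,f_s)$.

Let $\Pi_k$ project onto the functions vanishing at the atoms of levels $0,\dots,k$. Then $\Pi_k\to\Pi$ strongly. Consider the system formed by $f_1,\dots,f_s$ and the $g_x$ of levels $1,\dots,k$. The projections of these $g_x$ onto $\mathfrak M$ are Green functions of the interval $aI$. Computing the Gram determinant of the system in two ways, we obtain
\[
\mathcal G_{k+1}\Gr(\Pi_kf_{Z+1},\dots,\Pi_kf_s)=\Gr(f_1,\dots,f_s)\,a^{(2n-1)kZ}\mathcal G_k.
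\]
Thus the required limit equals $\lim a^{(2n-1)kZ}\mathcal G_k/\mathcal G_{k+1}$. By \ref{st:gram}, the geometric means of this convergent sequence tend to $\varkappa$.
\end{proof}

\subsection
Let $\fY$ be the space of functions $y$ on $\Omega$ with $y^{(n)}\in L_2(\Omega)$. In the endpoint case we require $y(0)=\dots=y^{(n-1)}(0)=0$. The norm is given by $\|y\|_\fY^2=\|y\|^2+\sum_{j<n}y^{(j)}(0)^2$. Hardy's inequality, applied after subtracting the Taylor polynomial at the origin, gives
\begin{equation}\label{eq:hardy}
\int_{\Omega\setminus aI}|x|^{2(j-n)}(y^{(j)})^2\,dx\leqslant C\|y\|_\fY^2,\qquad 0\leqslant j\leqslant n.
\end{equation}
Consequently $\chi_ky\to y$, and $\bigcup_k\fH_k$ is dense in $\fY$. The \emph{limit problem} is to find real $\tau\ne0$ and nonzero $y\in\fY$ such that
\begin{equation}\label{eq:lim}
\langle y,z\rangle=\tau\rho(yz)\qquad\text{for all }z\in\textstyle\bigcup_k\fH_k.
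\end{equation}
We first describe its eigenfunctions at infinity.

\subsubsection\label{st:rate}
{\itshape Let $y$ satisfy \eqref{eq:lim}. On each side, either $\|(1-\chi_k)y\|=O(e^{-\gamma k^2})$, or there is a mode $u\ne0$ with multiplier $\sigma$ such that
\begin{equation}\label{eq:rate}
\bigl\|\sigma^{-k}(\e T)^k[(1-\chi_k)y]-(1-\chi)u\bigr\|\to0.
\end{equation}}

\begin{proof}
On an empty side $y$ is a polynomial of degree less than $n$, and $u$ is its leading term. On a loaded side $y$ is a spline, and we use the notation of \ref{pt:spl}. Let $|Y_i|$ be the norm of $Y_i$ in $W_2^n[0,1]$, and let $\epsilon_i=|Y_i(0)|$. By \eqref{eq:hardy}, $|Y_i|\to0$ as $i\to\infty$. The jump of $y^{(2n-1)}$ at an atom $x$ is $(-1)^n\tau w_xy(x)$, and $|w_{t_i}|\,\ell_i^{2n-1}\asymp|q|^{-i/p}$. Hence
\begin{gather*}
\epsilon_i\leqslant C|q|^{i/p}\bigl(|Y_{i-1}|+|Y_i|\bigr),\qquad
|Y_i|\asymp|v_i|+\epsilon_i+\epsilon_{i+1},\\
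v_{i+1}=-D(\ell_{i+1}/\ell_i)Uv_i+O(\epsilon_i+\epsilon_{i+1}).
\end{gather*}
Put $\sigma=\limsup|Y_i|^{p/i}\leqslant1$.

Suppose $\sigma>0$. Choose $\vartheta\in(|q|\sigma,\sigma)$ that is not an eigenvalue of $M$. Then $\epsilon_i=O(\vartheta^{i/p})$ and $v_{(k+1)p}=(-1)^pMv_{kp}+O(\vartheta^k)$. In an eigenbasis of $M$ this splits into recurrences $z_{k+1}=sz_k+O(\vartheta^k)$ with $|s|\ne\vartheta$. Their solutions have the form $cs^k+O(\vartheta^k)$. So the pieces of $y$ differ by $O(\vartheta^{i/p})$ from those of a null spline. By the definition of $\sigma$, the largest eigenvalue of $M$ present in this null spline is $\sigma$. It is a multiplier by \ref{st:M}. The corresponding component $u$ satisfies \eqref{eq:rate}.

Suppose $\sigma=0$. Solving the recurrence backwards from infinity, we get $|Y_i|\leqslant C\sum_{j\geqslant i}K^{j-i}\epsilon_j$ with a constant $K\geqslant1$. The finite numbers $E_i=\sup_{j\geqslant i}(2K)^j|Y_j|$ therefore satisfy $E_i\leqslant C|q|^{i/p}E_{i-1}$. Thus $E_i=O(e^{-\gamma i^2})$.
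\end{proof}

We call $\sigma$ the \emph{rate} of $y$ on the given side. In the first alternative the rate is $0$.

\subsubsection\label{st:sign}
{\itshape Let $P$ be nondecreasing and $\tau>0$. Then every nonzero solution of \eqref{eq:lim} has on each side the rate $\sigma_1$ of that side. In particular, the solutions form a space of dimension at most one.}

\begin{proof}
For $x\notin X\cup\{0\}$ let $\mathbf y(x)=(y,y',\dots,y^{(2n-1)})(x)$, and let $S(x)$ be the number of sign changes in this vector.

\emph{Step 1. If $r\in\{n-2,n\}$ and $S(x')\leqslant r$, then $S(x)\leqslant r$ for $x>x'$.} Between atoms $S$ does not increase, by the Budan--Fourier theorem. At an atom, a positive multiple of $(-1)^ny$ is added to the last entry of $\mathbf y$. If $y=0$ there, nothing changes. Otherwise append the entry $(-1)^ny$ to the vector. The number of sign changes is then at most $r+1$ and has the parity of $n$, so it is at most $r$. Adding to an entry a positive multiple of its neighbour cannot increase this number.

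It remains to cross the origin. In the interior case $\rho$ is a locally finite measure with no atom at the origin, and
\[
y(x)=\pi(x)+(-1)^n\tau\int_{x'}^x\frac{(x-t)^{2n-1}}{(2n-1)!}\,y(t)\,d\rho(t),
\]
where $\pi$ is the Taylor polynomial at $x'$. Delete the atoms in $(-\varepsilon,\varepsilon)$ and solve this Volterra equation with the same $\pi$. By Gronwall's inequality, the resulting vectors converge to $\mathbf y(x)$ as $\varepsilon\to0$. The condition $S\leqslant r$ is closed, so Step~1 follows.

In the endpoint case $t\,d\rho(t)$ is locally finite, since $ad<1$. So the same approximation applies to the equation for $y(x)/x$ with $x'=0$. Now $\pi$ is divisible by $x^n$, and we get $S\leqslant n$ everywhere. In both cases uniqueness for the Cauchy problem shows that $\mathbf y$ never vanishes.

\emph{Step 2. If the positive side is loaded, then $S(x)\geqslant n$ for some arbitrarily large $x$. If the rate there is not $\sigma_1$, then $n$ can be replaced by $n+1$.} Suppose the rate is $\sigma_j$, with mode $u$. By \ref{st:M}, the vector $(u',\dots,u^{(2n-2)})(t_0)$ has $n+j-2$ sign changes. If $u^{(s)}(t_0)$ is its first nonzero entry, then $u^{(s-1)}$ has the opposite sign just to the left of $t_0$. So at some point $x$ the full vector of derivatives of $u$ has at least $n+j-1$ sign changes. By the convergence of the pieces, $S(a^{-k}x)\geqslant n+j-1$ for large $k$.

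Suppose the rate is $0$. Along a subsequence, $|Y_{i+1}|/|Y_i|\to0$ and $Y_i/|Y_i|$ converges. Since $y\in C^{2n-2}$, the limit is a nonzero multiple of $(1-s)^{2n-1}$. Hence $S=2n-1\geqslant n+1$ at the midpoints of infinitely many gaps.

\emph{Step 3.} In the endpoint case, Steps 1 and 2 show that the rate is $\sigma_1$. In the interior case let the positive side be loaded. We claim that $S(x')\leqslant n-1$ for some $x'<0$. If the negative side is empty, this holds because $y$ has degree less than $n$ there. If it is loaded, apply Step~2 to $y(-x)$ and note that the numbers of sign changes in $(c_j)_{j=0}^{2n-1}$ and $((-1)^jc_j)_{j=0}^{2n-1}$ add up to at most $2n-1$. By Step~1, $S\leqslant n$ on the positive side, so the rate there is $\sigma_1$. By symmetry this covers every loaded side. If the negative side is empty and $y$ had degree less than $n-1$ there, Step~1 with $r=n-2$ would contradict Step~2. So the rate on an empty side is also $\sigma_1$.

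On a fixed side, the map $y\mapsto u$ defined by \eqref{eq:rate} with $\sigma=\sigma_1$ is thus linear and injective. It takes values in a one-dimensional space.
\end{proof}

\subsection\label{pt:gal}
We now treat the problems on $I_k$ as Galerkin approximations of the limit problem. Define $\Gamma\colon\fY\to\ell_2(X\setminus I)$ and a diagonal operator $V$ by
\[
(\Gamma y)_x=|x|^{1/2-n}y(x),\qquad (Vc)_x=w_x^{-1}|x|^{1-2n}c_x.
\]
The operator $\Gamma$ is bounded by \eqref{eq:hardy}. It has the bounded right inverse $\Gamma^+c=\sum c_x|x|^{n-1/2}\varphi_x$. The operator $V$ is compact, since its entries of level $-j$ are $O(|q|^j)$. For real $\mu\ne0$, let $L_\mu$ denote the bounded symmetric form
\[
L_\mu[(y,c),(z,e)]=\langle y,z\rangle-\mu\rho(\chi yz)-(c,\Gamma z)-(\Gamma y,e)+\mu^{-1}(Vc,e)
\]
on $\fE=\fY\oplus\ell_2(X\setminus I)$, and also its operator. The form $\rho(\chi yz)$ is compact. Put $\fE_k=\fH_k\oplus\ell_2(X\cap I_k\setminus I)$. The orthogonal projections $Q_k$ onto $\fE_k$ converge strongly to the identity.

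Testing with $(0,e)$ gives $c=\mu V^{-1}\Gamma y$. Eliminating $c$, we identify the kernel of $Q_kL_\mu|_{\fE_k}$ with the eigenspace at $\mu$ of the problem on $I_k$. In the same way $\fK=\ker L_\tau$ is identified with the space of solutions of \eqref{eq:lim}. Indeed, for such a solution the sequence
\begin{equation}\label{eq:c}
c_x=\tau w_x|x|^{n-1/2}y(x)=|x|^{n-1/2}\langle y,\varphi_x\rangle
\end{equation}
is square summable. If $\|y\|=0$, then by \eqref{eq:c} $y$ is a polynomial vanishing on $X$, so $y=0$. Thus $\|y\|$ is a norm on $\fK$, which we call the energy norm. For $\eta=(y,c)\in\fK$,
\begin{equation}\label{eq:der}
\partial_\mu L_\mu[\eta,\eta]\big|_{\mu=\tau}=-\rho(\chi y^2)-\tau^{-1}(c,\Gamma y)=-\tau^{-1}\|y\|^2.
\end{equation}
Put $\fE_k'=\fE_k\cap\fK^\perp=\fE_k\ominus Q_k\fK$.

\subsubsection\label{st:stab}
{\itshape The space $\fK$ is finite-dimensional. For large $k$ and for $\mu$ in a fixed neighbourhood of $\tau$, the compressions of $L_\mu$ to $\fE_k'$ have uniformly bounded inverses.}

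\begin{proof}
Suppose that $\xi_k=(y_k,c_k)\in\fE_k$ tends weakly to zero and that $\|Q_kL_\tau\xi_k\|\to0$. The compact terms of the form then tend to zero. Testing with $(0,\Gamma y_k)$ gives $\Gamma y_k\to0$. Testing with $(y_k,0)$ then gives $\|y_k\|\to0$, and so $y_k\to0$ in $\fY$. Testing with $(\Gamma^+c_k,0)$ gives $c_k\to0$. Thus $\xi_k\to0$ in norm. The same argument in $\fE$ shows that $\fK$ contains no infinite orthonormal sequence.

If the second assertion fails at $\mu=\tau$, then along a subsequence there are unit vectors $\xi_k\in\fE_k'$ on which the compressions tend to zero. For $\eta\in\fK$ we have $L_\tau[\xi_k,Q_k\eta]=L_\tau[\xi_k,Q_k\eta-\eta]\to0$. Hence $Q_kL_\tau\xi_k\to0$. Every weak limit point of $\xi_k$ then lies in $\fK\cap\fK^\perp=\{0\}$, which contradicts the previous paragraph. Nearby $\mu$ are covered by continuity.
\end{proof}

The \emph{rate} of an element of $\fK$ is the largest of its rates on the sides. The elements of rate at most $\sigma$ form a subspace. Choose a basis $\eta_1,\dots,\eta_r$ of $\fK$, orthonormal in the energy norm, such that each of these subspaces is spanned by a part of the basis. Let $s_1\geqslant\dots\geqslant s_r\geqslant0$ be the rates of the basis vectors. The case $r=0$ is allowed.

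\subsubsection\label{st:gal}
{\itshape For large $k$, a fixed small neighbourhood of $\tau$ contains exactly $r$ eigenvalues $\mu_{k,1},\dots,\mu_{k,r}$ of the problem on $I_k$. If they are listed by decreasing modulus, then
\[
\frac{\mu_{k,i}}\tau-1=\begin{cases}(c_i+o(1))\,s_i^{2k}\ \text{ with }c_i>0&\text{if }s_i>0,\\
O(e^{-\gamma k^2})&\text{if }s_i=0.\end{cases}
\]}

\begin{proof}
\emph{Step 1: reduction to $\fK$.} By \ref{st:stab}, for each $\eta\in\fK$ there is a unique vector $\eta^k(\mu)\in Q_k\eta+\fE_k'$ that is $L_\mu$-orthogonal to $\fE_k'$. It satisfies
\begin{equation}\label{eq:cea}
\|\eta-\eta^k(\mu)\|_\fE\leqslant C\bigl(\|\eta-Q_k\eta\|_\fE+|\mu-\tau|\,\|\eta\|_\fE\bigr).
\end{equation}
The form $\Phi_k(\mu)[\eta,\tilde\eta]=L_\mu[\eta^k(\mu),\tilde\eta^k(\mu)]$ on $\fK$ is a Schur complement of $Q_kL_\mu|_{\fE_k}$, so the two have kernels of equal dimension. Let $\phi_{k,1}(\mu)\geqslant\dots\geqslant\phi_{k,r}(\mu)$ be its eigenvalues with respect to the energy norm.

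The derivative of $\eta^k(\mu)$ lies in $\fE_k'$. Therefore $\partial_\mu\Phi_k$ is the form $\partial_\mu L_\mu$ evaluated on the vectors $\eta^k(\mu)$. By \eqref{eq:der} and \eqref{eq:cea}, it tends to $-\tau^{-1}$ times the identity as $k\to\infty$ and $\mu\to\tau$. Also $\Phi_k(\tau)\to0$. By the minimax principle each $\phi_{k,i}$ is strictly monotone near $\tau$ and has exactly one zero $\mu_{k,i}$ there, and
\begin{equation}\label{eq:phi}
\mu_{k,i}/\tau-1=\phi_{k,i}(\tau)\,(1+o(1)).
\end{equation}

From now on $\mu=\tau$. For $\eta=(y,c)\in\fK$ put $\delta_k=\eta-\eta^k(\tau)=(z_k,e_k)$. Objects belonging to $\tilde\eta$ carry a tilde. Since $L_\tau\fK=0$,
\[
\Phi_k(\tau)[\eta,\tilde\eta]=L_\tau[\delta_k,\tilde\delta_k].
\]
Approximate $y$ by $\chi_ky$, and $c$ by its restriction to $I_k$. Then \ref{st:rate}, \eqref{eq:c} and \eqref{eq:cea} give $\delta_k=O(\sigma^k)$ if $\eta$ has rate $\sigma>0$, and $\delta_k=O(e^{-\gamma k^2})$ if it has rate $0$.

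\emph{Step 2: the boundary layer.} Let $\eta$ and $\tilde\eta$ have positive rates $\sigma$ and $\tilde\sigma$. We first note that
\begin{equation}\label{eq:orth}
L_\tau[\delta_k,\xi]=o(\sigma^k)\,\|\xi\|_\fE\quad\text{uniformly in }\xi\in\fH_k\oplus\ell_2(X\setminus I).
\end{equation}
Indeed, the left side equals $-L_\tau[\eta^k(\tau),\xi]$. It vanishes for $\xi\in\fE_k'$, and for $\xi=(0,e)$ with $e$ supported outside $I_k$. For $\xi=Q_k\eta'$ with $\eta'\in\fK$, it equals $L_\tau[\delta_k,Q_k\eta'-\eta']$.

Let $u$ be given by \eqref{eq:rate} on all of $\Omega$, with $u=0$ on a side of smaller rate. Let $\omega$ be the element of least norm $\|\cdot\|$ in $(1-\chi)u+\ker F$. Then $\omega$ vanishes on $X$ and equals $u$ outside $I$. Since $\e\ker F=\ker F$, both $\omega$ and $\e\omega$ are orthogonal to $\ker F$. Put $\omega_k=\sigma^k(\e T)^{-k}\omega$. Since $z_k\in(1-\chi_k)y+\fH_k$, relation \eqref{eq:rate} gives, in the norm of $\fY$,
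\begin{equation}\label{eq:split}
z_k=\omega_k+f_k+o(\sigma^k),\qquad f_k\in\fH_k,\quad f_k=O(\sigma^k).
\end{equation}

Taking $\xi=(0,e)$ in \eqref{eq:orth}, we obtain $\Gamma f_k=\tau^{-1}Ve_k+o(\sigma^k)$. For a fixed atom $x\in I$, the entry of $V$ at $a^{-k}x$ tends to zero. So the bounded sequence $\sigma^{-k}T^kf_k\in\fH$ tends to zero at every atom, and its weak limit points lie in $\ker F$. Hence
\[
\langle f_k,\tilde\omega_k\rangle=(\sigma\tilde\sigma)^k\langle\sigma^{-k}T^kf_k,\e^k\tilde\omega\rangle=o\bigl((\sigma\tilde\sigma)^k\bigr).
\]
By \eqref{eq:orth}, and by \eqref{eq:split} for $\tilde\eta$, we may replace $\tilde\delta_k$ by $(\tilde\omega_k,0)$ in $L_\tau[\delta_k,\tilde\delta_k]$ with an error $o((\sigma\tilde\sigma)^k)$. Since $\tilde\omega_k$ vanishes on $X$, formula \eqref{eq:series} gives $L_\tau[\delta_k,(\tilde\omega_k,0)]=\langle z_k,\tilde\omega_k\rangle$. Altogether,
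\begin{equation}\label{eq:layer}
\Phi_k(\tau)[\eta,\tilde\eta]=(\sigma\tilde\sigma)^k\bigl(\langle\omega,\tilde\omega\rangle+o(1)\bigr).
\end{equation}

\emph{Step 3: the eigenvalues of $\Phi_k(\tau)$.} Write $\Phi_k(\tau)$ in the basis $\eta_1,\dots,\eta_r$. Replacing the rows and columns with $s_i=0$ by zeros changes the eigenvalues by $O(e^{-\gamma k^2})$. By \eqref{eq:layer}, the remaining block is $W^k(B+o(1))W^k$. Here $W=\operatorname{diag}(s_i)$, and $B$ is the Gram matrix of the functions $\omega$ that belong to the basis vectors.

The functions $u$ of equal rate are linearly independent, by the choice of the basis. Those of different rates belong to different eigenvalues of $\e T$. A linear combination of modes that vanishes outside $I$ vanishes identically. Hence $B$ is positive definite.

The product of the $i$ largest eigenvalues of the block is the norm of its $i$-th compound matrix. The $i$-th compound of $W^k$, divided by $(s_1\cdots s_i)^k$, tends to a nonzero coordinate projection. So this product, divided by $(s_1\cdots s_i)^{2k}$, has a positive limit. Taking quotients of consecutive products and using \eqref{eq:phi} completes the proof.
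\end{proof}

\section{Main results}\label{par:4}
\subsection
We begin with the leading coefficients. The series $\lambda_{l,k}$ were defined in \ref{pt:enum}, the constant $\varkappa$ in \eqref{eq:kappa}, and $\nu\in\{0,1\}$ just after it.

\subsubsection\label{tm:1}
{\itshape For every self-similar $P\in L_2[0,1]$ of zero spectral order, the limits $\tau_l=\lim_{k\to\infty}q^k\lambda_{l,k}$, $l\in\Lambda$, exist and are nonzero. They satisfy
\begin{equation}\label{eq:prod}
\prod_{l\in\Lambda}\tau_l=\frac{\varkappa}{q^\nu\,\zeta_1\cdots\zeta_Z}.
\end{equation}}

\begin{proof}
The sequence $q^k\lambda_{l,k}$ has the sign of $l$. By \ref{st:mono} it has bounded variation, so it converges. Suppose that one of the limits is zero. Since all $Z$ sequences are bounded, the number of eigenvalues with $|\lambda|<C^{-1}|q|^{-k}$ then exceeds $kZ$ by an unbounded amount. This contradicts \ref{st:enum}.

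Put $r_{l,k}=q\lambda_{l,k+1}/\lambda_{l,k}$. Then $\sum_k|1-r_{l,k}|<\infty$. The $l$-th series contributes to $(-\lambda)^Z\Delta(q\lambda)/\Delta(\lambda)$ the factor
\[
\frac{-\lambda}{1-\lambda/\lambda_{l,0}}\prod_{k=0}^\infty\frac{1-r_{l,k}\lambda/\lambda_{l,k+1}}{1-\lambda/\lambda_{l,k+1}}.
\]
For imaginary $\lambda$ the $k$-th term of the product differs from $1$ by at most $|1-r_{l,k}|$. So the factor tends to $\lambda_{l,0}\prod_kr_{l,k}=\tau_l$. An eigenvalue outside the series contributes a factor that tends to $q$. It remains to apply \ref{st:enum} and \ref{st:det}.
\end{proof}

\subsubsection\label{tm:2}
{\itshape Let $K$ be the modulus of the right side of \eqref{eq:prod}, and let $b_{l,k}$ be as in \ref{st:mono}. Then for all $l$ and $k$
\begin{equation}\label{eq:encl}
K\prod_{j\in\Lambda\setminus\{l\}}b_{j,k}^{-1}\leqslant|\tau_l|\leqslant b_{l,k},
\end{equation}
and both bounds converge to $|\tau_l|$. A single algorithm computes the $\tau_l$ to any prescribed accuracy from $n$, the parameters of $P$ given as computable reals, and the signs of the jumps of $P$ at the points $\alpha_i$.}

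\begin{proof}
The first assertion follows from \ref{st:mono} and \ref{tm:1}. The number $K$ is computable, since the multipliers of a loaded side are simple eigenvalues of an explicit matrix. So is $C_0$, for an explicit choice of the $\varphi_x$.

Iterating \eqref{eq:P} gives step functions $P_j$ with $\|P-P_j\|_{L_2}\leqslant C(ad^2)^{j/2}$, where $C$ is explicit. The corresponding operators satisfy $\|F-F_j\|\leqslant2\|P-P_j\|_{L_2}$. The nonzero eigenvalues of $F_j$ are those of a symmetric matrix with computable entries. Hence every $\lambda_{l,k}$ is computable. The algorithm evaluates the bounds \eqref{eq:encl} for $k=0,1,\dots$ with increasing precision, and stops when they are close enough.
\end{proof}

\subsection
The next two statements identify the coefficients and describe the remainder.

\subsubsection\label{tm:3}
{\itshape For every self-similar $P\in L_2[0,1]$ of zero spectral order, the eigenvalues of the limit problem \eqref{eq:lim}, with multiplicity, are the numbers $\tau_lq^j$, $l\in\Lambda$, $j\in\mathbb Z$. For each $l\in\Lambda$, either
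\begin{equation}\label{eq:main}
\lambda_{l,k}=\tau_l\,q^{-k}\bigl(1+c_l\theta_l^k+o(\theta_l^k)\bigr),
\end{equation}
where $c_l>0$ and $\theta_l$ is the square of a multiplier of one of the sides, or
\begin{equation}\label{eq:super}
\lambda_{l,k}=\tau_l\,q^{-k}\bigl(1+O(e^{-\gamma k^2})\bigr).
\end{equation}
In particular, $\lambda_{l,k}=\tau_lq^{-k}(1+O(\theta^k))$, where $\theta$ is the largest of the values $\sigma_1^2$ on the sides. One has $\theta=a$ if a side is empty, and $\theta<a$ otherwise.}

\begin{proof}
Fix a real $\tau\ne0$ and a small neighbourhood of it. By \ref{tm:1}, for large $k$ the eigenvalues of the problem on $I_k$ in this neighbourhood are the numbers $q^k\lambda_{l,k-j}$ for which $\tau_lq^j=\tau$. By \ref{st:gal} their number is $\dim\fK$. This proves the first assertion.

These eigenvalues have the same sign. So they are ordered in modulus first by generation and then by $|l|$, and this order does not depend on $k$. For $\tau=\tau_l$ we thus have $q^k\lambda_{l,k}=\mu_{k,i}$ with a fixed $i$, and \ref{st:gal} gives the alternative. The last assertion follows from \ref{st:M}.
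\end{proof}

\subsubsection\label{tm:4}
{\itshape Let $P$ be nondecreasing. Then
\[
\tau_1<\tau_2<\dots<\tau_Z<\tau_1/q,
\]
and every series satisfies \eqref{eq:main} with $\theta_l=\theta$ and $c_l=\|\omega\|^2/\|y\|^2>0$. Here $y$ is the eigenfunction of the limit problem at $\tau_l$, and $\omega$ is its boundary layer from the proof of \ref{st:gal}.}

\begin{proof}
The weak inequalities follow from the numbering of the eigenvalues. By \ref{st:sign}, the numbers $\tau_lq^j$ are simple eigenvalues of the limit problem. So the inequalities are strict, by \ref{tm:3}. Also by \ref{st:sign}, the rate of $y$ is $\sqrt\theta$. Now use \eqref{eq:phi} and \eqref{eq:layer}.
\end{proof}

\subsection
We turn to operators of the kind considered in \cite{NS}. Let $\mathfrak D$ be a subspace with $\fH\subseteq\mathfrak D\subseteq W_2^n(I)$. In the endpoint case assume that $y(0)=\dots=y^{(n-1)}(0)=0$ on $\mathfrak D$. Let
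\[
\mathcal Q[y]=\int_I\Bigl((y^{(n)})^2+\sum_{j<n}p_j\,(y^{(j)})^2\Bigr)dx+\mathcal Q_0[y]
\]
be positive definite on $\mathfrak D$. Here $p_j\in L_1(I)$, and $\mathcal Q_0$ is a quadratic form in the boundary values of $y,\dots,y^{(n-1)}$.

\subsubsection\label{tm:5}
{\itshape Number the eigenvalues $\tilde\lambda_{l,k}$ of the pencil $\mathcal Q[y]-\lambda\rho(\chi y^2)$ on $\mathfrak D$ as in \ref{pt:enum}. Then, with the same $\tau_l$ as above,
\[
\sum_{l,k}\bigl|q^k\tilde\lambda_{l,k}/\tau_l-1\bigr|<\infty.
\]}

\begin{proof}
We use a trace class version of the product estimate in \cite[\S\,3]{VS2}. Write $\mathfrak D=\fH\dotplus\mathfrak R$, where $\mathfrak R$ is finite-dimensional and consists of functions that vanish on $\operatorname{supp}\chi$. Extend the scalar product of $\fH$ so that this sum is orthogonal. The pencil becomes $1+E-\lambda(F\oplus0)$ with $1+E$ positive definite. The operator $E$ is of trace class, because up to finite rank it is a sum of integrals of uniformly bounded rank one operators against the functions $p_j$.

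Consider the pencils $1+tE-\lambda(F\oplus0)$, $0\leqslant t\leqslant1$. The numbers of their positive and negative eigenvalues do not depend on $t$. By Rellich's theorem the ordered eigenvalues $\lambda_i(t)$ are continuous and piecewise analytic, and $(\ln|\lambda_i|)'=\langle Ee_i,e_i\rangle$ for eigenvectors $e_i$ that are orthonormal with respect to $1+tE$. Hence $\sum_i|(\ln|\lambda_i|)'|$ is at most $\|(1+tE)^{-1}\|$ times the trace norm of $E$. Integration gives $\sum|\ln(\tilde\lambda_{l,k}/\lambda_{l,k})|<\infty$, and \ref{tm:3} completes the proof.
\end{proof}

\section{Examples and discussion}\label{par:5}
\subsection
The three numerical examples of \cite{VS2} have $n=2$, $N=m=3$ and equal subintervals. For them $a=1/3$, $\{h_1,h_2\}=\{1/3,1/9\}$ and $\operatorname{tr}M=28/\sqrt3$. Hence
\[
\varkappa=708588\,(14-\sqrt{193})\approx76212.9,\qquad
\theta=\tfrac13(14-\sqrt{193})^2\approx0.003856.
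\]
Tables 1 and 3 of that paper give approximations to both coefficients. They agree with \eqref{eq:prod} within their stated accuracy:
\begin{center}
\medskip
\begin{tabular}{|c|c|c|c|}
\hline
table in \cite{VS2}&$\zeta_1\zeta_2$&product of the tabulated values&formula \eqref{eq:prod}\\ \hline
1&$2/9$&$271.32\cdot1264.04\approx342959$&$342958.0$\\
3&$-1$&$-299.00\cdot13764.02/54\approx-76212$&$-76212.9$\\ \hline
\end{tabular}
\medskip
\end{center}
The small value of $\theta$ accounts for the fast convergence seen in those tables.

\subsection
For $Z=1$, formula \eqref{eq:prod} gives the coefficient itself. For example, if $n=N=2$, then
\[
\tau=\frac{6\,\bigl(1+a-\sqrt{1+a+a^2}\,\bigr)}{\zeta_1\,a^4(1-a)^3}.
\]

Next take any $n>1$, and let $N=3$, $m=2$, $\beta_1=\beta_2=0$, $\beta_3=1$ and $0<d<1$. Then $P$ is nondecreasing and the negative side is empty. By \ref{tm:4} the remainder has exact order $a^k$. So the bound $O(a^k)$ cannot be improved for the whole class.

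\subsection
We show that \eqref{eq:super} occurs, so that monotonicity cannot be dropped in \ref{tm:4}. Take
\[
n=N=2,\qquad m=1,\qquad a=7/8,\qquad d=-1024/2401,
\]
so that $q=-2/7$. Normalize the weight by $w_{a^j}=d^j$, and put $\mu=-6q/(1-a)^3$. For $|z|<1$ let
\[
g(z)=\frac16\sum_{j\geqslant1}(1-a^j)^3z^j=\frac{(1-a)^3}6\cdot
\frac{z\,(1+2a(1+a)z+a^3z^2)}{(1-z)(1-az)(1-a^2z)(1-a^3z)}.
\]
For our parameters the quadratic factor equals $(1-qa^2z)(1-az/q)$. It follows that the function
\[
B(z)=\frac{1-q/(az)}{1-a^2z}\prod_{j=0}^\infty\frac{1-q^{j+1}/z}{1-a^3q^jz}=\sum_{j\in\mathbb Z}B_jz^j,
\qquad 0<|z|<a^{-2},
\]
satisfies $B(z)=\mu g(z)B(qz)$. Put
\[
y(x)=\frac\mu6\sum_{j\in\mathbb Z}d^jB_j\,(a^j-x)_+^3.
\]
Then $y(0)=\mu B(q)/6=0$ and $y'(0)=-\mu B(q/a)/2=0$. Also $\sum_jy(a^j)z^j=\mu g(z)B(qz)=B(z)$, so $y(a^j)=B_j$ and $y^{(4)}=\mu\rho y$. As $j\to-\infty$, the coefficients $B_j$ decay faster than any exponential. Hence $y$ and $y''$ decay at infinity faster than any power, and $y$ is an eigenfunction of the limit problem of rate $0$. Since $Z=1$, statement \ref{tm:3} shows that every eigenfunction is a multiple of a dilate of $y$. By \ref{st:gal}, the only series satisfies \eqref{eq:super}.

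\subsection
Let $\rho$ be a finite positive measure. Let $\mathcal X$ be a centred Gaussian process whose covariance is the Green function of a form $\mathcal Q$ as in \ref{tm:5}. Li's comparison theorem \cite{Li} says that if positive summable sequences satisfy $\sum|1-r_j/r_j'|<\infty$, then the small ball probabilities of $\sum r_j\xi_j^2$ and $\sum r_j'\xi_j^2$ are asymptotically proportional, the $\xi_j$ being independent standard normal variables. So \ref{tm:5} and the Karhunen--Lo\`eve expansion give
\[
\mathbb P\{\|\mathcal X\|_{L_2(\rho)}\leqslant\varepsilon\}\sim
C\,\mathbb P\Bigl\{\sum_{l,k}\tau_l^{-1}q^k\xi_{l,k}^2\leqslant\varepsilon^2\Bigr\},\qquad\varepsilon\to0.
\]
The spectral estimates of \cite{NS} give such a relation only for the logarithms.

Two points are not settled here. For $Z>1$ we have a closed formula only for the product of the $\tau_l$. In the exceptional case \eqref{eq:super} we have only an upper bound for the remainder.

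\end{document}
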